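# The sharp dependence threshold for sublinear variance in first-passage percolation

Claude

*Autonomous unpublished manuscript*

**Abstract.** Van den Berg and Kiss proved that $\operatorname{Var}T(0,v)\le C|v|/\log|v|$ for dependent first-passage percolation on $\mathbb Z^d$ when the weights are coded by i.i.d. finite-valued variables with tail exponent $\alpha>3d$. We prove this bound for every $\alpha>d-\frac12$, for a wider class of codings. The threshold is optimal: for every $\alpha<d-\frac12$ there is a model satisfying their conditions with exponent $\alpha$ whose variance is superlinear along a sequence of endpoints. We also determine the worst-case variance exponent below the threshold.

## 1. Introduction

Let $d\ge2$ and $0<a\le b$. Give each edge $e$ of $\mathbb Z^d$ a random weight $t(e)\in[a,b]$, and let $T(x,y)$ be the least total weight of a path from $x$ to $y$. We write $|v|$ for the $\ell^1$ norm. The edge $\{x,x+e_i\}$ is *based* at $x$. Distances between sites and edges are $\ell^\infty$ distances, with each edge placed at its base point.

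### Known results

For i.i.d. weights, Kesten [Ke] proved $\operatorname{Var}T(0,v)\le C|v|$. Benjamini, Kalai and Schramm [BKS] improved this, for two-valued weights, to
$$\operatorname{Var}T(0,v)\le C\frac{|v|}{\log|v|}\qquad(|v|\ge2).\tag{1}$$
Benaïm and Rossignol [BR] and Damron, Hanson and Sosoe [DHS] extended (1) to general i.i.d. weights. Power savings were recently obtained for rotationally invariant continuum models with finite range of dependence [BSS, AB]. On the lattice, (1) remains the best general unconditional bound, even for i.i.d. weights.

For dependent lattice weights, the best general result I know is the main theorem of van den Berg and Kiss [BK, Theorem 1.6]. Suppose the weights are functions of countably many i.i.d. finite-valued variables $X_i$, and consider the following conditions.

- **(i$_\alpha$)** Each edge $e$ has a list of indices $i_1(e),i_2(e),\dots$ such that, for all $k\ge1$, the variables $X_{i_1(e)},\dots,X_{i_k(e)}$ fail to determine $t(e)$ with probability at most $c_0k^{-\alpha}$.
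- **(ii)** For some $\vartheta>0$, the first $k$ entries of the lists of $e$ and $e'$ are disjoint whenever $k<\vartheta\operatorname{dist}(e,e')$.
- **(iii)** The law of $t$ is translation invariant.

Their theorem says that these conditions imply (1) if $\alpha>3d$, and likewise for weights on sites. For a finitary factor, listing the input sites in order of distance turns this into the requirement that the coding radius have tail exponent greater than $3d^2$.

There are also general concentration inequalities for coded fields. These include the multiscale inequalities of [DG], and Gaussian concentration when the coding volume has a finite second moment, or a finite mean and additional structure [CGT]. They do not give the logarithmic gain in (1). Codings with polynomial tails arise, for example, for long-range Ising models [Fa].

### New results

**Definition.** The weights have a *coding of exponent $\alpha$* if they are measurable functions of independent variables $(Y_x)_{x\in\mathbb Z^d}$ with values in standard Borel spaces, and there are measurable radii $R_e=R_e(Y)\in\{0,1,\dots,\infty\}$ such that:

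- for each integer $r\ge0$, both $\mathbf 1\{R_e\le r\}$ and $t(e)\mathbf 1\{R_e\le r\}$ are functions of the $Y_x$ with $\operatorname{dist}(x,e)\le r$;
- $\mathbb P(R_e>r)\le c_0r^{-\alpha}$ for all $e$ and all $r\ge1$.

The $Y_x$ need not be finite-valued or identically distributed, and the coding need not commute with translations. Conditions (i$_\alpha$) and (ii) yield a coding of the same exponent $\alpha$ (Lemma 1).

**Theorem A.** *Let the weights take values in $[a,b]$ and have a coding of exponent $\alpha$.*

1. *If $\alpha>d-\frac12$ and the law of $t$ is translation invariant, then (1) holds with $C=C(d,a,b,\alpha,c_0)$.*
2. *If $d-1<\alpha\le d-\frac12$, then $\operatorname{Var}T(0,v)\le C_\beta|v|^\beta$ for every $\beta>2(d-\alpha)$.*

*Both statements also hold for weights on sites.*

**Theorem B.** *Let $d-1<\alpha\le d-\frac12$ and $0<\beta<2(d-\alpha)$. There are edge weights in $[1,2]$ that satisfy* (i$_\alpha$), (ii) *and* (iii)*, form a finitary factor of an i.i.d. field with a coding of exponent $\alpha$, and have*
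$$\limsup_{|v|\to\infty}\frac{\operatorname{Var}T(0,v)}{|v|^\beta}=\infty .$$

So in the theorem of van den Berg and Kiss, **$3d$ can be replaced by $d-\frac12$, and by no smaller number**. In the plane the threshold drops from $6$ to $3/2$. By Markov's inequality, Theorem A covers every $[a,b]$-valued finitary factor of an i.i.d. field with finite expected coding volume. It also allows infinite expected volume.

The improvement concerns the range of validity of (1), not its rate. Whether (1) holds at $\alpha=d-\frac12$ is left open.

### Outline

In a box of side $k$, at most about $k^{(d-\alpha)_+}$ edges have radius of order $k$ or more. This is smaller than $\sqrt k$ exactly when $\alpha>d-\frac12$.

We descend a tree of boxes and freeze these edges one scale at a time. Freezing moves the geodesic, and could multiply its length inside a box by a constant at every scale. A logarithmic penalty on that length prevents this loss (Sections 3 and 4).

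To gain the factor $\log|v|$ we use the averaging idea of [BKS] and the inequality of Falik and Samorodnitsky [FS], as in [BR, DHS]. Arbitrary inputs satisfy no logarithmic Sobolev inequality, and Lemmas 2 and 3 take its place (Sections 5 and 6). Lemma 6 is a tree version of the greedy lattice animal estimates used in [BK, DHS]. Theorem B is proved in Section 7.

## 2. Preliminaries

**Lemma 1.** *Conditions* (i$_\alpha$) *and* (ii) *imply that there is a coding of exponent $\alpha$.*

*Proof.* For each listed index $i$, choose an edge $e(i)$ whose list contains $i$ at the earliest position among all lists. Let $Y_x$ consist of the $X_i$ with $e(i)$ based at $x$, and put unlisted variables into $Y_0$.

If $i$ is among the first $k$ entries for $e$, it is among the first $k$ entries for $e(i)$. Hence $\operatorname{dist}(e,e(i))\le k/\vartheta$ by (ii). Take $R_e=\lceil k(e)/\vartheta\rceil$, where $k(e)$ is the least number of initial entries that determine $t(e)$. ∎

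The same proof works for sites. Given site weights, put $t(\{x,y\})=(t(x)+t(y))/2$, with radius $1+\max(R_x,R_y)$. This changes every passage time by at most $b$. So it suffices to treat edge weights, and by scaling we assume $b=1$ in the proof of Theorem A.

Write $\operatorname{Ent}g=\mathbb E[g\log g]-\mathbb Eg\log\mathbb Eg$. For $B\subset\mathbb Z^d$, the symbols $\mathbb E_B,\mathbb P_B,\operatorname{Ent}_B$ refer to integration over $Y_B=(Y_x)_{x\in B}$ only. We use four standard facts.

- *Tensorization* [BLM]. If $B$ is the disjoint union of finitely many sets $B_i$, then $\operatorname{Ent}_Bg\le\sum_i\mathbb E_B\operatorname{Ent}_{B_i}g$.
- *Rosenthal's inequality* [Ro]. For independent $X_i\ge0$ and $q\ge1$,
$$\Big\|\sum_iX_i\Big\|_q\le C_q\Big(\sum_i\mathbb EX_i+\Big(\sum_i\mathbb EX_i^q\Big)^{1/q}\Big).$$
- *Uniform convexity* [BCL]. For $1<p\le2$, the function $\Phi=\|\cdot\|_p^2$ on $\mathbb R^M$ satisfies $\Phi(x+h)\ge\Phi(x)+\langle\nabla\Phi(x),h\rangle+(p-1)\|h\|_p^2$.
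- *The Falik–Samorodnitsky inequality* [FS]. If $f-\mathbb Ef=\sum_iV_i$ is a sum of martingale differences, then
$$\operatorname{Var}f\cdot\log\frac{\operatorname{Var}f}{\sum_i\|V_i\|_1^2}\le\sum_i\operatorname{Ent}(V_i^2).\tag{2}$$

For bounded $g$, define a norm in the variables $Y_B$, with the other variables fixed, by
$$\|g\|_B^2=\sup\big\{\mathbb E_B[g^2h]:\ h=h(Y_B)\ge0,\ \mathbb E\,\mathrm e^h\le4\big\}.$$
The supremum can be taken over a countable family, so it is measurable. Suppose $|g|\le W$, where $W$ does not depend on $Y_B$. Since $h\le\lambda+\mathrm e^{h-\lambda}$,
$$\|g\|_B^2\le\lambda\,\mathbb E_Bg^2+4\mathrm e^{-\lambda}W^2\qquad\text{for all }\lambda\ge0.\tag{3}$$

**Lemma 2.** *There is an absolute constant $C$ such that, for bounded $f$ and $g$,*
$$\sqrt{\operatorname{Ent}_B((f+g)^2)}\le\sqrt{\operatorname{Ent}_B(f^2)}+C\|g\|_B .$$

*Proof.* Put $f_\theta=f+\theta g$, $S(\theta)=\operatorname{Ent}_B(f_\theta^2)$ and $u=f_\theta^2/\mathbb E_Bf_\theta^2$. Unless $g=0$, the denominator vanishes for at most one $\theta$. At all other values,
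$$S'(\theta)=2\,\mathbb E_B[gf_\theta\log u].$$
For all $u\ge0$ we have $u\log^2u\le C(u\log u-u+1)\log(\mathrm e+u)$, as one sees by comparing the two sides at $0$, $1$ and $\infty$. By Cauchy–Schwarz,
$$|S'(\theta)|\le C\sqrt{S(\theta)}\,\sqrt{\mathbb E_B[g^2\log(\mathrm e+u)]}\le C\sqrt{S(\theta)}\,\|g\|_B,$$
because $\mathbb E_B(\mathrm e+u)\le4$. Integrate the derivative of $\sqrt{S+\eta}$ over $[0,1]$ and let $\eta\downarrow0$. ∎

**Lemma 3.** *Let $(\mathcal G_i)_{i\ge0}$ be a finite filtration, $E$ an event, and $A$ a random vector in $[0,1]^K$. There are variables $W_i$ with $\sum_i\mathbb EW_i^2\le CK\,\mathbb P(E)$ such that*
$$\big|\mathbb E[\Psi(A)\mathbf 1_E\mid\mathcal G_i]-\mathbb E[\Psi(A)\mathbf 1_E\mid\mathcal G_{i-1}]\big|\le W_i$$
*for every $\mathcal G_0$-measurable random function $\Psi$ that is bounded by $1$ and is $1$-Lipschitz for the sup norm. Each $W_i$ is a function of conditional probabilities, given $\mathcal G_i$ and $\mathcal G_{i-1}$, of events determined by $(A,\mathbf 1_E)$.*

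*Proof.* Let $A^r$ be $A$ with its coordinates rounded down to multiples of $2^{-r}$. It has at most $M=(2^r+1)^K$ values. Consider the vector-valued martingale
$$q_i^r=\big(\mathbb P(E\cap\{A^r=y\}\mid\mathcal G_i)\big)_y.$$
For $p=1+1/\log(\mathrm eM)$ we have $\|\cdot\|_1\le\mathrm e\|\cdot\|_p$ on $\mathbb R^M$. Uniform convexity gives
$$(p-1)\,\mathbb E\|q_i^r-q_{i-1}^r\|_p^2\le\mathbb E\|q_i^r\|_p^2-\mathbb E\|q_{i-1}^r\|_p^2.$$
Sum over $i$ and use $\|q_i^r\|_p\le\mathbb P(E\mid\mathcal G_i)$. This yields
$$\sum_i\mathbb E\|q_i^r-q_{i-1}^r\|_1^2\le CK(r+1)\,\mathbb P(E).$$

Now $\Psi(A)=\Psi(A^0)+\sum_{r\ge1}(\Psi(A^r)-\Psi(A^{r-1}))$. Given $\mathcal G_0$, the $r$th term is a function of $A^r$ bounded by $2^{-r}$. So we may take $W_i=\sum_{r\ge0}2^{-r}\|q_i^r-q_{i-1}^r\|_1$ and apply Minkowski's inequality. ∎

## 3. Freezing the weights scale by scale

### Parameters and boxes

Assume $\alpha>d-1$. Fix $s$ and $\varepsilon$ with
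$$\max(0,d-\alpha)<s<s+3\varepsilon<1,\qquad\text{and put}\qquad\delta=1-2s-4\varepsilon .$$
When $\alpha>d-\frac12$, we choose them so that $\delta>0$.

Let $C_1=5d(1+6\cdot5^d)/a$. Fix an odd integer $L\ge C_1+2$ with $L^\varepsilon\ge2$. Put $k_j=L^j$ for $j\ge0$, and $k_{-1}=-1$. Constants $C,c>0$ may depend on $d,a,\alpha,c_0,s,\varepsilon,L$, and on nothing else.

We may assume that $n=|v|$ is large. Let $m=\lfloor n^{1/4}\rfloor$ and $Z=\{0,\dots,m-1\}^d$. Let $w=\lceil2n/a\rceil$. The cube $\mathcal W=[-w,w]^d$ contains all geodesics from $z$ to $z+v$ for $z\in Z$. Until Section 7, all walks lie in $\mathcal W$.

Let $J$ be least with $k_J\ge10w$, so that $n\le k_J\le Cn$. Let $O$ be the lattice cube of side $k_J$ centred at $0$. It contains the $k_{J-1}$-neighbourhood of $\mathcal W$. Repeated subdivision of $O$ into $L^d$ equal cubes gives a tree of boxes, in which the boxes of *level* $j$ have side $k_j$. The parent of $B$ is written $B^\uparrow$, and $O^\uparrow$ is a formal symbol.

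Put
$$\kappa_j=2^jk_j^s,\qquad\nu_j=2^{-j}\min(k_j,n).$$
For large $n$ and $0\le j\le J$,
$$\nu_j\ge ck_j^{1-\varepsilon}\ge ck_j^{1/2},\qquad\sum_{l=0}^J\frac{\kappa_l}{\nu_l}\le3.\tag{4}$$
Indeed, a term with $k_l\le n$ is at most $2^{-l}$. There are boundedly many other terms, and each is $O(n^{s+2\varepsilon-1})$.

Now fix $z\in Z$ and a nonempty set $U\subset O$. Let $\mathcal D_j$ be the set of level-$j$ boxes that meet $U$. The main case is $U=O$; other sets are needed in Section 6.

For $B\in\mathcal D_j$, let $\Lambda_B$ and $\Lambda_B^+$ be the sets of edges within distance $k_j$ and $2k_j$ of $B$, respectively. Note that $\Lambda_B^+\subset\Lambda_{B^\uparrow}$ for $j<J$.

### Frozen weights

Set $t^{O^\uparrow}=t$. For $B\in\mathcal D_j$ define recursively
$$t^B(e)=\begin{cases}1&\text{if }e\in\Lambda_B\text{ and }R_e>k_{j-1},\\ t^{B^\uparrow}(e)&\text{otherwise.}\end{cases}$$

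Let $B_l$ be the level-$l$ box containing $B$. For an edge $e$ of $\mathcal W$, let $l\ge j$ be least with $e\in\Lambda_{B_l}$. Then $t^B(e)$ equals $t(e)$ if $R_e\le k_{l-1}$, and equals $1$ otherwise. If $l>j$, then $\operatorname{dist}(e,B)>k_{l-1}$. This gives two facts.

- **(F1)** If $e\in\Lambda_B$, then $t^B(e)$ depends only on the inputs within distance $k_{j-1}$ of $e$. It is constant if $j=0$.
- **(F2)** If $e\notin\Lambda_B$, then $t^B(e)=t^{B^\uparrow}(e)$, and this weight does not depend on $Y_B$.

### Penalties

For a walk $\pi$ and $B\in\mathcal D_j$, counting edges with multiplicity, define
$$N_B(\pi)=\sum_{l=0}^j2^{-l}\sum_{Q\in\mathcal D_l,\ Q\subset B}|\pi\cap\Lambda_Q^+|,\qquad\psi_B(\pi)=\kappa_j\log_+\frac{N_B(\pi)}{\nu_j}.$$
The count $N_B$ has three properties.

- **(N1)** Only edges of $\Lambda_B^+$ contribute to $N_B$, and each traversal contributes at most $2\cdot5^d$.
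- **(N2)** The sum of $N_{B'}$ over the children $B'\in\mathcal D_{j-1}$ of $B$ is at most $N_B$.
- **(N3)** A walk from $z$ to $z+v$ that uses an edge of $\Lambda_B$ has $N_B\ge\nu_j$.

For (N3), the walk has at least $n$ edges, and consecutive edges are at distance at most $1$. So at least $\min(k_j,n)$ of its edges lie in $\Lambda_B^+$.

Define the costs
$$H_B(\pi)=\sum_{e\in\pi}t^B(e)+\sum_{l=j}^J\psi_{B_l}(\pi),\qquad H_{O^\uparrow}(\pi)=\sum_{e\in\pi}t(e).$$
Let $F_B$ be the minimum of $H_B$ over walks from $z$ to $z+v$. Let $\gamma_B$ be the first minimizer in a fixed enumeration of the finite sequences of steps. Erasing a loop lowers the cost, so minimizers exist and are self-avoiding.

In particular, $F_{O^\uparrow}=T(z,z+v)$, and $\gamma^z:=\gamma_{O^\uparrow}$ is a geodesic chosen in a translation covariant way. Put
$$G_B=F_B-F_{B^\uparrow}\ge0.$$
Let $B_j(x)$ be the level-$j$ box containing $x$. For $x\in U$,
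$$T(z,z+v)=F_{\{x\}}-\sum_{j=0}^JG_{B_j(x)}.\tag{5}$$
By (F1) and (F2), $F_{\{x\}}$ does not depend on $Y_x$, and $F_O$ is a function of $Y_O$.

### Good boxes and active boxes

For $B\in\mathcal D_j$ let $X_B=\#\{e\in\Lambda_B:R_e>k_{j-1}\}$. Call $B$ *good* if $X_B\le k_j^s$, and *bad* otherwise. Call $B$ *active* if $N_B(\gamma_{B^\uparrow})\ge\nu_j$.

**Lemma 4.** *A box of level $j$ is bad with probability at most $Ck_j^{-2d(2d+1)}$.*

*Proof.* Choose $s'$ with $\max(0,d-\alpha)<s'<s$. Choose $q>d/s'$ with $q(s-s')\ge2d(2d+1)$.

Let $X(r,Q)$ be the number of edges based in $Q$ with $R_e>r$. For an integer $K\ge2$, let $f_i$ be the supremum of $\|X(K^i,Q)\|_q$ over cubes $Q$ of side $K^i$.

Split a cube $Q$ of side $K^{i+1}$ into $K^d$ cubes $Q'$ of side $K^i$. Then
$$X(K^{i+1},Q)\le\sum_{Q'}X(K^i,Q').$$
The summands have mean at most $dc_0K^{is'}$. They fall into $3^d$ families, each consisting of independent variables. By Rosenthal's inequality,
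$$f_{i+1}\le C'\big(K^dK^{is'}+K^{d/q}f_i\big),$$
where $C'$ does not depend on $K$. Fix $K$ so large that $C'K^{d/q}\le K^{s'}/2$. Since $f_0\le d$, induction gives $f_i\le CK^{is'}$.

For $j\ge1$, choose $i$ with $K^i\le k_{j-1}<K^{i+1}$. Boundedly many cubes of side $K^i$ cover $\Lambda_B$, so $\|X_B\|_q\le Ck_j^{s'}$. Markov's inequality gives the claim. The case $j=0$ is trivial. ∎

**Lemma 5.** *Let $B\in\mathcal D_j$.*

(a) *The root $O$ is active. If $B$ is inactive, then $\gamma_B=\gamma_{B^\uparrow}$, $G_B=0$, and the children of $B$ are inactive.*

(b) *Both $N_B(\gamma_B)$ and $G_B$ are at most $Ck_j^d$.*

(c) *If $B$ is active and good, then*
$$N_B(\gamma_B)\le\exp(2^{-j})N_B(\gamma_{B^\uparrow})\qquad\text{and}\qquad G_B\le C(j+1)\kappa_j.$$

*Proof.* The root is active by (N3). If $B$ is inactive, then $\gamma_{B^\uparrow}$ avoids $\Lambda_B$ by (N3), and $\psi_B(\gamma_{B^\uparrow})=0$. Thus $H_B\ge H_{B^\uparrow}$, with equality at $\gamma_{B^\uparrow}$. It follows that $G_B=0$ and $\gamma_B=\gamma_{B^\uparrow}$. This walk avoids $\Lambda_{B'}^+$ for every child $B'$, which proves (a).

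For self-avoiding $\pi$,
$$\psi_B(\pi)\le H_B(\pi)-H_{B^\uparrow}(\pi)\le\psi_B(\pi)+X_B.$$
By the minimality of $\gamma_B$ and $\gamma_{B^\uparrow}$, this gives
$$\psi_B(\gamma_B)\le G_B\le\psi_B(\gamma_{B^\uparrow})+X_B.\tag{6}$$
A self-avoiding walk has $N_B\le Ck_j^d$, and hence $\psi_B\le C(j+1)\kappa_j\le Ck_j$. This proves (b) and the second bound in (c). For the first bound in (c), divide (6) by $\kappa_j$ and use $X_B/\kappa_j\le2^{-j}$ and $N_B(\gamma_{B^\uparrow})\ge\nu_j$. ∎

## 4. Counting active boxes

Define
$$M_j=\sum_{B\in\mathcal D_j}N_B(\gamma_{B^\uparrow}),\qquad\mu_j=\max_{j\le l\le J}\mathbb EM_l,\qquad\mu=\mu_J=\mathbb EN_O(\gamma^z).$$
There are at most $M_l/\nu_l$ active boxes of level $l$. By (4), (N1) and Lemma 5(a),
$$ck_J^{1/2}\le\mu\le Cn.$$
For $B\in\mathcal D_j$, let $\mathcal N_B$ be the set of sites within distance $3k_{j+1}$ of $B$.

**Lemma 6.** *For each $B\in\mathcal D_j$, let $\Omega_B$ be an event determined by $Y_{\mathcal N_B}$ with $\mathbb P(\Omega_B)\le p$, where $p>0$. Then*
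$$\sum_{B\in\mathcal D_j}\mathbb P(B\text{ is active},\ \Omega_B)\le C\mu_j\,p^{1/(2d)}.$$

*Proof.* Put $r=p^{-1/d}$. We must bound the sum by $C\mu_jr^{-1/2}$.

If $r<k_j$, the bound $\mu_j/\nu_j$ suffices, by (4). If $r\ge k_J$, the sum is at most $(k_J/r)^d\le(k_J/r)^{1/2}$, which suffices because $\mu_j\ge ck_J^{1/2}$.

Otherwise choose $l\ge j$ with $k_l\le r<k_{l+1}$. Let $\mathcal T$ be a deterministic subtree that contains the root and consists of boxes of levels at least $l$. Let $X(\mathcal T)$ count the $B\in\mathcal D_j$ that lie in a level-$l$ box of $\mathcal T$ and for which $\Omega_B$ occurs. Its mean is at most $pk_l^d|\mathcal T|\le|\mathcal T|$.

The events $\Omega_B$ split into $\chi=(6L+1)^d$ families, each consisting of independent events. By Hölder's inequality,
$$\mathbb E\exp(X(\mathcal T)/\chi)\le\exp(2|\mathcal T|).$$
There are at most $2^{L^di}$ such subtrees with $i$ vertices. Therefore
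$$\mathbb E\sum_{\mathcal T}\exp\big(X(\mathcal T)/\chi-(L^d+3)|\mathcal T|\big)\le1.$$

By Lemma 5(a), the active boxes of levels at least $l$ form such a subtree $\mathcal T^*$. Jensen's inequality now gives
$$\mathbb EX(\mathcal T^*)\le C\,\mathbb E|\mathcal T^*|\le C\mu_j\sum_{i=l}^J\nu_i^{-1}\le C\mu_jr^{-1/2}.$$
Every active $B\in\mathcal D_j$ for which $\Omega_B$ occurs is counted in $X(\mathcal T^*)$. ∎

**Proposition 7.** *We have $\mu_0\le C\mu$. For $0\le j\le J$,*
$$\sum_{B\in\mathcal D_j}\mathbb E\big[(1+G_B^2)\mathbf 1\{B\text{ is active}\}\big]\le C\mu k_j^{-\delta}.\tag{7}$$

*Proof.* By Lemmas 4 and 6, the expected number of bad active boxes of level $j$ is at most $C\mu_jk_j^{-2d-1}$. For $j\ge1$, (N2) and Lemma 5 give
$$\mathbb EM_{j-1}\le\mathbb E\sum_{B\in\mathcal D_j}N_B(\gamma_B)\le\big(\exp(2^{-j})+Ck_j^{-d-1}\big)\mu_j .$$
The product of these factors over all $j$ converges, so $\mu_0\le C\mu$.

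The good boxes contribute to (7) at most
$$C\mu(j+1)^2\kappa_j^2/\nu_j\le C\mu(j+1)^2k_j^{2s-1+3\varepsilon}\le C\mu k_j^{-\delta}.$$
The bad boxes contribute at most $Ck_j^{2d}\cdot\mu k_j^{-2d-1}\le C\mu k_j^{-\delta}$. ∎

Order the sites of $O$. For $x\in O$ put
$$V_xf=\mathbb E[f\mid Y_y,\ y\le x]-\mathbb E[f\mid Y_y,\ y<x].$$
Then $\sum_x\|V_xf\|_2^2\le\|f\|_2^2$. If $f$ does not depend on $Y_y$, then neither does $V_xf$, and $V_yf=0$. So (5) gives
$$V_xT(z,z+v)=-\sum_{j=0}^JV_xG_{B_j(x)}\qquad(x\in U).\tag{8}$$
For each $j$, (7) gives
$$\sum_{x\in U}\|V_xG_{B_j(x)}\|_2^2\le\sum_{B\in\mathcal D_j}\mathbb EG_B^2\le C\mu k_j^{-\delta}.\tag{9}$$
By Minkowski's inequality,
$$\sum_{x\in U}\|V_xT(z,z+v)\|_2^2\le C\mu\Big(\sum_{j=0}^Jk_j^{-\delta/2}\Big)^2.\tag{10}$$

**Proof of Theorem A(2).** Choose $s$ and $\varepsilon$ with $2s+4\varepsilon\le\beta$. Here $s>\frac12$, so $\delta<0$. Take $U=O$ and $z=0$. Since $F_O=T(0,v)+G_O$ is a function of $Y_O$, (7) and (10) give
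$$\operatorname{Var}T(0,v)\le\sum_{x\in O}\|V_xT(0,v)\|_2^2+\mathbb EG_O^2\le Cn^{1-\delta}\le Cn^\beta.\qquad∎$$

## 5. The entropy bound

In this section and the next, $\alpha>d-\frac12$ and $\delta>0$. In this section we take $U=O$.

We first show that, apart from the inputs near $B$, the increment $G_B$ depends on only polynomially many real parameters.

**Lemma 8.** *Let $j<J$ and $B\in\mathcal D_j$. There are deterministic numbers $K\le Ck_j^C$ and $D\le Ck_j$, and random variables $A_i,\tau_i,\tau_i'$ for $0\le i\le K$, such that*
$$F_{B^\uparrow}=\min_i(A_i+\tau_i),\qquad F_B=\min_i(A_i+\tau_i').$$
*The $A_i\in[0,\infty]$ do not depend on $Y_B$. The $\tau_i,\tau_i'\in[0,D]$ are functions of $Y_{\mathcal N_B}$. Moreover $\tau_0=\tau_0'=0$, and $A_0$ is the minimum of $H_{B^\uparrow}$ over the walks from $z$ to $z+v$ with $N_B<\nu_j$.*

*Proof.* Empty minima are $\infty$. On walks with $N_B<\nu_j$, the costs $H_B$ and $H_{B^\uparrow}$ agree and do not depend on $Y_B$, by (N3) and (F2). This deals with $i=0$.

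Suppose a minimizer of either cost meets $\Lambda_B^+$. Write it as $\pi_1\sigma\pi_2$, where $\sigma$ runs from its first to its last edge in $\Lambda_B^+$. Replace $\sigma$ by a shortest lattice path, which has at most $5dk_j$ edges. The total weight falls by at least $a|\sigma|-5dk_j$. By (N1) and (4), the total penalty rises by at most $3\cdot2\cdot5^d\cdot5dk_j$. Minimality therefore gives $|\sigma|\le C_1k_j$.

Call $\sigma$ a *piece* if it is a self-avoiding walk with at most $C_1k_j$ edges whose first and last edges lie in $\Lambda_B^+$. Since $L\ge C_1+2$, every piece lies in $\Lambda_{B^\uparrow}$.

The *type* of a piece consists of its initial and final vertices together with, for each $Q\in\mathcal D_j$, the value $N_Q(\sigma)$ and the number of edges of $\sigma$ based in $Q$. Only boundedly many $Q$ can give nonzero numbers, and these numbers lie in $2^{-j}\mathbb Z\cap[0,Ck_j]$. So there are $K\le Ck_j^C$ types.

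The type determines $N_{B_l}(\sigma)$ for every $l\ge j$. Indeed, for a box $Q$ of level above $j$, membership of an edge in $\Lambda_Q^+$ depends only on the level-$j$ box in which the edge is based.

For a type $i\in\{1,\dots,K\}$, take minima over the pieces of that type and set
$$\tau_i=\min_\sigma\sum_{e\in\sigma}t^{B^\uparrow}(e),\qquad\tau_i'=\min_\sigma\Big(\sum_{e\in\sigma}t^B(e)+\psi_B(\sigma)\Big).$$
These are at most $Ck_j$. They are functions of $Y_{\mathcal N_B}$, by (F1) for $B$ and $B^\uparrow$. Also set
$$A_i=\min_{\pi_1,\pi_2}\Big(\sum_{e\in\pi_1}t^{B^\uparrow}(e)+\sum_{e\in\pi_2}t^{B^\uparrow}(e)+\sum_{l=j+1}^J\psi_{B_l}(\pi_1\sigma\pi_2)\Big).$$
Here $\sigma$ is any piece of type $i$, and $\pi_1,\pi_2$ range over the walks avoiding $\Lambda_B^+$ for which $\pi_1\sigma\pi_2$ joins $z$ to $z+v$. The value does not depend on the choice of $\sigma$, and by (F2) it does not depend on $Y_B$.

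The minima of $H_{B^\uparrow}$ and $H_B$ over all these concatenations are $A_i+\tau_i$ and $A_i+\tau_i'$. Every minimizer either has $N_B<\nu_j$ or is such a concatenation for some $i$. ∎

**Proposition 9.** *For $j<J$,*
$$\sum_{B\in\mathcal D_j}\sum_{x\in O}\mathbb E\|V_xG_B\|_B^2\le Cn(j+1)k_j^{-\delta/2}.$$

*Proof.* Let $S_B=\{F_{B^\uparrow}<A_0\}$. On $S_B$ the box $B$ is active. Off $S_B$ we have $F_B\le A_0=F_{B^\uparrow}$, so $G_B=0$. For integers $\ell\ge0$ put
$$E_{B,\ell}=\{\mathrm e^{-\ell-1}<\mathbb P_B(S_B)\le\mathrm e^{-\ell}\},\qquad G_{B,\ell}=G_B\mathbf 1_{E_{B,\ell}}.$$
The event $E_{B,\ell}$ does not depend on $Y_B$, and $G_B=\sum_\ell G_{B,\ell}$ almost surely.

*Step 1: large values of $\ell$ are rare.* Let $Y'$ be $Y$ with $Y_B$ resampled. On $S_B$, some $i\ge1$ has $A_i+\tau_i(Y)<A_0$. Then $S_B$ also holds for $Y'$ whenever $\tau_i(Y')\le\tau_i(Y)$. Hence $S_B\cap E_{B,\ell}$ is contained in
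$$\bigcup_{i=1}^K\Big\{\mathbb P\big(\tau_i(Y')\le\tau_i(Y)\mid Y\big)\le\mathrm e^{-\ell}\Big\}.$$
This event is determined by $Y_{\mathcal N_B}$. Its probability is at most $K\mathrm e^{-\ell}$, because a real random variable $X$ with distribution function $\Phi$ satisfies $\mathbb P(\Phi(X)\le u)\le u$.

Define
$$u_{j,\ell}=\sum_{B\in\mathcal D_j}\mathbb E\big[(1+G_B^2)\mathbf 1_{S_B\cap E_{B,\ell}}\big].$$
By Proposition 7 and Lemmas 5(b) and 6,
$$u_{j,\ell}\le Cn\min\big(k_j^{-\delta},\ k_j^C\mathrm e^{-\ell/(2d)}\big)\le Cnk_j^{-\delta/2}\mathrm e^{-c\ell}.\tag{11}$$
The last step bounds the minimum by a weighted geometric mean.

*Step 2: an envelope.* We claim that there are variables $W_x$, not depending on $Y_B$, such that
$$|V_xG_{B,\ell}|\le W_x,\qquad\sum_x\mathbb EW_x^2\le Ck_j^C\,\mathbb P(E_{B,\ell}).\tag{12}$$

Put $\tilde A_i=\min(A_i-\min_{i'}A_{i'},\,D)$. Since $0\le\tau_i,\tau_i'\le D$,
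$$G_B=\min_i(\tilde A_i+\tau_i')-\min_i(\tilde A_i+\tau_i).$$
Given $Y_{\mathcal N_B}$, this is a $2$-Lipschitz function of $\tilde A\in[0,D]^{K+1}$, bounded by $D$.

Apply Lemma 3 to the vector $\tilde A/D$ and the event $E_{B,\ell}$. Use the filtration that starts from $Y_{\mathcal N_B}$ and then reveals the sites of $O$ in order. The martingale increment of $G_{B,\ell}$ at $x$ in this filtration is bounded by a variable $\tilde W_x$, with
$$\sum_x\mathbb E\tilde W_x^2\le CD^2(K+1)\,\mathbb P(E_{B,\ell}).$$
The $\tilde W_x$ do not depend on $Y_B$, because $\tilde A$ and $E_{B,\ell}$ do not.

For $x\notin\mathcal N_B$, independence shows that $V_xG_{B,\ell}$ is the conditional expectation of this increment given $(Y_y)_{y\le x}$. So take $W_x=\mathbb E[\tilde W_x\mid Y_y,\ y\le x]$.

For the at most $Ck_j^d$ sites $x\in\mathcal N_B\cap O$, take
$$W_x=D\,\mathbb P(E_{B,\ell}\mid Y_y,\ y\le x)+D\,\mathbb P(E_{B,\ell}\mid Y_y,\ y<x).$$
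Its second moment is at most $4D^2\mathbb P(E_{B,\ell})$. This proves (12).

*Step 3: summation.* By definition, $\mathbb P(E_{B,\ell})\le\mathrm e^{\ell+1}\mathbb P(S_B\cap E_{B,\ell})$. Apply (3) with $\lambda=\ell+C'(j+1)$, where $C'$ is large enough to absorb the factor $Ck_j^C$ in (12). This gives
$$\sum_{B,x}\mathbb E\|V_xG_{B,\ell}\|_B^2\le\lambda\sum_B\mathbb EG_{B,\ell}^2+C\sum_B\mathbb P(S_B\cap E_{B,\ell})\le C(1+j+\ell)u_{j,\ell}.$$
Take square roots, and sum over $\ell$ using (11) and Minkowski's inequality. ∎

Let $\bar F_B$ and $\bar G_B$ be the averages of $F_B$ and $G_B$ over $z\in Z$. The tree is the same for all $z$. By convexity, Proposition 9 also holds for $\bar G_B$.

**Proposition 10.** $\displaystyle\sum_{x\in O}\operatorname{Ent}\big((V_x\bar F_O)^2\big)\le Cn$.

*Proof.* Put
$$\mathcal E_j^2=\sum_{B\in\mathcal D_j}\sum_{x\in O}\mathbb E\operatorname{Ent}_B\big((V_x\bar F_B)^2\big).$$
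Then $\mathcal E_0=0$, because $\bar F_{\{y\}}$ does not depend on $Y_y$. The sum to be bounded is $\mathcal E_J^2$. Tensorization and the identity $\bar F_{B^\uparrow}=\bar F_B-\bar G_B$ give
$$\mathcal E_{j+1}^2\le\sum_{B\in\mathcal D_j}\sum_{x\in O}\mathbb E\operatorname{Ent}_B\big((V_x\bar F_B-V_x\bar G_B)^2\big).$$
By Lemma 2, Minkowski's inequality and Proposition 9,
$$\mathcal E_{j+1}\le\mathcal E_j+C\sqrt{n(j+1)}\,k_j^{-\delta/4}.$$
Summing over $j$ gives $\mathcal E_J\le C\sqrt n$. ∎

## 6. Proof of Theorem A(1)

Let $\bar T$ be the average of $T(z,z+v)$ over $z\in Z$, and put $a_x=\|V_x\bar T\|_1$. We first prove
$$\sum_{x\in O}a_x^2\le Cn^{1-c}.\tag{13}$$

*Sites with large $a_x$.* Let $U=\{x\in O:a_x>n^{-1/16}\}$. Estimate (10) for the full set $O$ gives $\sum_xa_x^2\le Cn$. Hence $|U|\le Cn^{9/8}$.

Since the weights lie in $[a,1]$, a geodesic has at most $Cm$ edges based in any cube of side $m$. By translation invariance, which is used only here, every edge $e$ satisfies
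$$\frac1{|Z|}\sum_{z\in Z}\mathbb P(e\in\gamma^z)=m^{-d}\,\mathbb E\,\#\{z\in Z:e-z\in\gamma^0\}\le\frac Cm.$$

If $U$ is nonempty, run the construction of Section 3 with this $U$. There are at most $|U|$ boxes in each $\mathcal D_j$. Fix $\theta\in(0,1)$ with $L^{d\theta}\le3/2$. The average over $z$ of $\mu=\mathbb EN_O(\gamma^z)$ is at most
$$C\sum_{j=0}^J2^{-j}\min\Big(n,\frac{|U|k_j^d}m\Big)\le Cn\Big(\frac{|U|}{nm}\Big)^\theta\le Cn^{1-\theta/8}.$$
By (10) and convexity, $\sum_{x\in U}a_x^2\le Cn^{1-\theta/8}$.

*Sites with small $a_x$.* From now on use the construction for the full set $O$. By (8), $a_x\le a_x'+a_x''$, where
$$a_x'=\sum_{j:\,k_j^d\le n^{1/32}}\|V_x\bar G_{B_j(x)}\|_1,\qquad a_x''=\sum_{j:\,k_j^d>n^{1/32}}\|V_x\bar G_{B_j(x)}\|_2.$$
We have $\|V_x\bar G_B\|_1\le2\,\mathbb E\bar G_B$, and (7) gives $\sum_{B\in\mathcal D_j}\mathbb E\bar G_B\le Cn$. Hence $\sum_xa_x'\le Cn^{1+1/32}$. By (9) and Minkowski's inequality, $\sum_x(a_x'')^2\le Cn^{1-\delta/(32d)}$.

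If $a_x\le n^{-1/16}$, then $a_x\le\min(n^{-1/16},a_x')+a_x''$, and so
$$a_x^2\le2n^{-1/16}a_x'+2(a_x'')^2.$$
Summing over these sites completes the proof of (13).

*Conclusion.* We have $\bar F_O=\bar T+\bar G_O$, and $\mathbb E\bar G_O^2\le Cn^{1-\delta}$ by (7). With (13), this gives $\sum_x\|V_x\bar F_O\|_1^2\le Cn^{1-c}$. By (2) and Proposition 10,
$$\operatorname{Var}\bar F_O\cdot\log\frac{\operatorname{Var}\bar F_O}{Cn^{1-c}}\le Cn.$$
Either $\operatorname{Var}\bar F_O\le n^{1-c/2}$, or the logarithm is at least a constant times $\log n$. In both cases $\operatorname{Var}\bar F_O\le Cn/\log n$.

Finally, $|\bar T-T(0,v)|\le2dm$, so
$$\|\bar F_O-T(0,v)\|_2^2\le C(n^{1-\delta}+n^{1/2}).$$
This proves (1). ∎

## 7. Proof of Theorem B

The notation in this section is independent of Sections 3–6. We plant sparse chains of slightly faster edges, with about $k^{d-\alpha}$ edges in a chain of length $k$. This is done in stages $m=1,2,\dots$, and each stage makes the variance large at one endpoint $v_m$.

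### The model

Fix an integer $L$ so large that $M=\lfloor2^{-d}L^{d-\alpha}\rfloor$ satisfies $(M/2)^2>L^\beta$. Note that $4M\le L$.

Stage $m$ has integer parameters $h=h_m\ge2^m$ and $J=J_m\ge1$, chosen below. Let $u=(h,1,\dots,1)$, and let $Q_j$ be the lattice box $[0,hL^j)\times[0,L^j)^{d-1}$. Write $2Q_j$ for the lattice box with all side lengths doubled. For $1\le j\le J$ put
$$\Gamma_j=\bigcup_{i=0}^{M-1}\big(4iL^{j-1}u+2Q_{j-1}\big)\subset Q_j.$$
Let $\Pi_j\subset\mathbb Z^d$ contain each site independently with probability $1/|Q_j|$, independently over all levels and stages. Define
$$\mathcal U_m=\bigcap_{j=1}^J(\Pi_j+\Gamma_j).$$
For every site $x$,
$$\mathbb P(x\in\Pi_j+\Gamma_j)\le M2^dL^{-d}\le L^{-\alpha}.\tag{14}$$

Independently, give the sites i.i.d. labels $\xi_x\in\{0,1,2,\dots\}$ with $\mathbb P(\xi_x=i)=p_i$. We require
$$0<p_{2m-1}\le2^{1-2m},\qquad p_{2m}=p_{2m-1}h_m^{-\alpha}\le2^{-2m},$$
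and $p_0$ is the remaining mass.

Edges in direction $e_1$ are *horizontal* and have weight $1$. The other edges are *transversal*. A transversal edge based at $x$ has weight $1+2^{-\xi_x}$ if $\xi_x$ is odd, or if $\xi_x=2m\ge2$ and $x\in\mathcal U_m$. In all other cases it has weight $2$. These weights are a translation equivariant function of an i.i.d. field, so (iii) holds.

### The coding radius

For edges based at $x$, put $R=0$ unless $\xi_x=2m\ge2$. In that case, test the conditions $x\in\Pi_j+\Gamma_j$ of stage $m$ for $j=1,2,\dots$, stopping at the first failure or at $J_m$. Put $R=h_mL^j$, where $j$ is the last level tested. This radius has the required measurability property.

Let $j_m(r)$ be the least $j\ge1$ with $h_mL^j>r$. By (14) and the independence of the levels,
$$\mathbb P(R>r)\le\sum_mp_{2m}L^{-\alpha(j_m(r)-1)}\le L^\alpha r^{-\alpha}.\tag{15}$$
So the coding has exponent $\alpha$ for every choice of the parameters.

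### One stage

Let $T^{(m)}$ be the passage time after all labels above $2m$ are replaced by $0$. Its law depends only on the parameters of stages $1,\dots,m$.

**Lemma 11.** *Given the earlier stages and $p=p_{2m-1}>0$, one can choose $h$ and $J$ so that $v_m=8L^Ju$ satisfies*
$$\operatorname{Var}T^{(m)}(0,v_m)\ge2m|v_m|^\beta.$$

*Proof.* Put
$$w=1+2^{1-2m},\qquad\ell(y)=y_1+w(y_2+\dots+y_d),\qquad g=2^{-2m}p_{2m}=2^{-2m}ph^{-\alpha}.$$
Call $y\in\mathbb Z^d$ *admissible* if $y_1\ge h$ and $1\le y_i\le3y_1/h$ for all $i\ge2$. Write $\Pi=(\Pi_1,\dots,\Pi_J)$.

*Step 1: joining two points.* We claim that if $h$ is large, then for all $J$, all $x$ and all admissible $y$,
$$\mathbb E\big[T^{(m)}(x,x+y)\mid\Pi\big]\le\ell(y)+\frac g2-g\,\mathbf 1\{x\in\mathcal U_m\}.\tag{16}$$

Build a coordinatewise increasing path from $x$ to $x+y$. Its first step is transversal if $\xi_x=2m$ and $x\in\mathcal U_m$, and horizontal otherwise. After that, take a remaining transversal step if the current label is $2m-1$ or if no horizontal step remains. In all other cases take a horizontal step.

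Compare the cost of this path with $\ell(y)$. A transversal first step saves $2^{-2m}$, which gives the last term in (16). A transversal step at label $2m-1$ costs exactly $w$. Any other transversal step costs at most $1$ extra.

Let $\Delta=y_2+\dots+y_d$. For large $h$ we have $\Delta\le3dy_1/h\le p(y_1-1)/2$. At steps $2,\dots,y_1$ a horizontal step is always available, and the labels examined are i.i.d. So there is an extra cost only if fewer than $\Delta$ of these labels equal $2m-1$.

By Chernoff's bound, the expected extra cost is at most $y_1\exp(-p(y_1-1)/8)$. Since $g$ is a constant times $h^{-\alpha}$, this is at most $g/2$ for all $y_1\ge h$ once $h$ is large. This proves (16). Fix such an $h\ge2^m$.

*Step 2: finding a chain.* We construct a tree of *slots*, where a slot of level $j$ is a translate of $Q_j$. The root is $4L^Ju+Q_J$. A slot of level $j\ge1$ that misses $\Pi_j$ has no children. Otherwise let $x$ be its lexicographically first point of $\Pi_j$, and give it the ordered children
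$$x+4iL^{j-1}u+Q_{j-1},\qquad0\le i<M.$$
Let $x^1,\dots,x^N$ be the lower corners of the slots of level $0$, in tree order. They are determined by $\Pi$.

The slots of level $j$ are independent of $\Pi_j$, and each meets $\Pi_j$ with probability at least $1/2$. Hence $\mathbb EN\ge(M/2)^J$.

By induction on $j$, the points descending from a slot $y+Q_j$ lie in $y+2Q_j$. Indeed, for $j\ge1$ the induction hypothesis puts them in $x+\Gamma_j$, where $x$ is the chosen point of $\Pi_j$, and $x+\Gamma_j\subset y+2Q_j$. This also shows that every $x^r$ belongs to $\mathcal U_m$.

Put $x^0=0$ and $x^{N+1}=v_m$. By considering the last common ancestor, each difference $x^{r+1}-x^r$ lies in
$$4iL^ju+(2Q_j-2Q_j)$$
for some $i\ge1$ and $j\ge0$. For differences involving $x^0$ or $x^{N+1}$ this holds with $j=J$. Since $(4i+2)/(4i-2)\le3$, all the differences are admissible. Summing (16) gives
$$\mathbb ET^{(m)}(0,v_m)\le\ell(v_m)-\frac g2\big((M/2)^J-1\big).\tag{17}$$

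*Step 3: the chains may be absent.* With probability at least $c(h)>0$, uniformly in $J$, the set $\Pi_J$ misses $[-3|v_m|,3|v_m|]^d$. On this event $\mathcal U_m$ misses $[-2|v_m|,2|v_m|]^d$, which contains every geodesic from $0$ to $v_m$. All transversal edges in that cube then have weight at least $w$, so $T^{(m)}(0,v_m)\ge\ell(v_m)$. By (17),
$$\operatorname{Var}T^{(m)}(0,v_m)\ge c(h)\frac{g^2}4\big((M/2)^J-1\big)^2.$$
Since $|v_m|=8(h+d-1)L^J$ and $(M/2)^2>L^\beta$, a large $J$ gives the result. ∎

### Combining the stages

The variable $T(0,v_m)$ is bounded by $2|v_m|$. It equals $T^{(m)}(0,v_m)$ unless a label above $2m$ occurs in $[-2|v_m|,2|v_m|]^d$. So there is $\eta_m\in(0,1)$, depending only on the first $m$ stages, such that
$$\sum_{i>2m}p_i\le\eta_m\quad\Longrightarrow\quad\operatorname{Var}T(0,v_m)\ge m|v_m|^\beta.$$
Choose the stages inductively by Lemma 11, with $p_1=1/2$ and $p_{2m+1}=2^{-2m-1}\min_{l\le m}\eta_l$. Then the condition on the left holds for every $m$. This proves the variance statement of Theorem B.

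### Conditions (i$_\alpha$) and (ii)

It remains to generate the model from i.i.d. fair bits.

A discrete variable can be generated by partitioning $[0,1]$ into intervals and reading a sequence of bits as a uniform point. If some $N$ values carry probability at least $1-\eta$, then the first $q$ bits fail to determine the variable with probability at most
$$\eta+4N2^{-q}.\tag{18}$$

Use one bit sequence for each label $\xi_x$. For each stage $m$ and level $j$, tile $\mathbb Z^d$ by translates of $Q_j$, and use one bit sequence for the restriction of $\Pi_j$ to each tile. For $k\ge1$, let $I_k(x)$ consist of:

- the first $\lfloor\sqrt k\rfloor$ bits for $\xi_x$;
- the first $\lfloor\sqrt k\rfloor$ bits for each tile meeting $x-Q_j$, for every pair $(m,j)$ with $h_mL^j\le k$;
- the first $k$ bits of an otherwise unused sequence belonging to $x$.

Since $h_m\ge2^m$, only $O(\log^2(2k))$ tiles are involved. So the sets $I_k(x)$ increase with $k$ and satisfy $k\le|I_k(x)|\le Ck$. For edges based at $x$, list the bits in the order in which they enter these sets.

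The first $k$ entries lie in $I_k(x)$. Also $I_k(x)\cap I_k(y)=\varnothing$ when $\operatorname{dist}(x,y)>2k$. This proves (ii).

Put $r=\lfloor k^{1/4}\rfloor$. A label exceeds $r$ with probability at most $2^{-r}$. A tile contains more than $r$ points of $\Pi_j$ with probability at most $1/(r+1)!$. Each tile involved has at most $k^d$ sites, and hence at most $(k^d+1)^r$ configurations with at most $r$ points.

By (18), the bits in $I_k(x)$ determine $\xi_x$ and all these tiles, except with a probability that decays faster than any power of $k$. When they do, and $R\le k$, they determine the weights of the edges based at $x$. Together with (15) and $|I_k(x)|\le Ck$, this proves (i$_\alpha$) and completes the proof of Theorem B. ∎
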